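\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\Sp}{\mathcal S}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\w}{\mathfrak w}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\La}{\Lambda}

\title{Conformal Structures Associated to Generic Rank 2 Distributions --\\ Characterization without Normality\\ or without Decomposability}
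\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hammerl and Sagerschnig characterized the conformal structures induced by generic rank $2$ distributions on $5$-manifolds by a conformal Killing $2$-form that is normal, decomposable and generic. We prove that normality can be omitted, and that genericity can then be replaced by a first order condition at one point. On a simply connected manifold one can instead keep normality and omit decomposability. One cannot omit both. The first result is part of a classification of decomposable conformal Killing $k$-forms, $2\le k\le n-2$, in all dimensions $n\geq5$ and all signatures. Such a form is either locally conformally parallel on a dense open set, or it is normal and defines one of the conformal structures of Nurowski and Bryant.
\end{abstract}

\noindent\emph{Key words:} generic distributions; conformal Killing forms; tractor calculus; twistor spinors; conformal holonomy

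\section{Introduction and statement of results}

We begin by describing the setting and the two theorems of this paper. Manifolds are smooth and connected, and we do not distinguish between the conformal classes $[g]$ and $[-g]$.

\subsection{Generic distributions and their conformal structures}

A rank $2$ distribution $\D$ on a $5$-manifold $M$ is \emph{generic} if $[\D,\D]$ has rank $3$ and $[\D,[\D,\D]]=TM$. Nurowski \cite{Nur} showed that it determines a conformal structure $[g]_\D$ of signature $(2,3)$. A rank $3$ distribution on a $6$-manifold is \emph{generic} if $[\D,\D]=TM$. By work of Bryant \cite{Bry} it determines a conformal structure of signature $(3,3)$, again written $[g]_\D$.

\subsection{The characterization by a conformal Killing 2-form}

A conformal Killing $2$-form $\phi$ on a $5$-manifold determines a tractor $3$-form. Given a metric in the conformal class, with Levi-Civita connection $D$, two components of this tractor are the $1$-form $\mu=-\frac14\mathrm{tr}_{1,2}D\phi$ and a $2$-form $\rho$ of second order in $\phi$; see Section~\ref{sec-ckf}. The form $\phi$ is \emph{normal} if the tractor is parallel.

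Hammerl and Sagerschnig \cite[Theorem~A]{HS09} proved that an oriented conformal structure of signature $(2,3)$ is of the form $[g]_\D$ if and only if it carries a conformal Killing $2$-form which is normal, is decomposable ($\phi\wedge\phi=0$), and satisfies $\phi\wedge\mu\wedge\rho\neq0$. Their $\mu$ and $\rho$ are constant multiples of ours. We show that each of the first two conditions is superfluous in the presence of the other.

\begin{thma}
Let $[g]$ be a conformal structure of signature $(2,3)$ on an oriented manifold $M$.
\begin{enumerate}
\item The class $[g]$ is induced by a generic rank $2$ distribution if and only if there is a conformal Killing $2$-form $\phi$ with $\phi\wedge\phi=0$ such that $\phi\wedge\mu\neq0$ at one point. Every such $\phi$ is normal and satisfies $\phi\wedge\mu\wedge\rho\neq0$ everywhere, and $[g]=[g]_\D$ for $\D=(\ker\phi)^\perp$.
\item Let $M$ be simply connected. Then $[g]$ is induced by a generic rank $2$ distribution if and only if there is a normal conformal Killing $2$-form such that $\phi\wedge\mu\wedge\rho\neq0$ at one point, for one metric in $[g]$.
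\item The equivalence in $(2)$ fails without simple connectivity. It also fails, even locally, without normality.
\end{enumerate}
\end{thma}

In tractor terms, the reduction of holonomy to $G_2$ is known to be equivalent to a parallel tractor $3$-form whose associated bilinear form is a non-zero multiple of the tractor metric \cite{HS09}; this is the form of the criterion used in \cite{GW,SW}. Part (2) says that, on a simply connected manifold, it is enough for the bilinear form to be non-zero. It may even be degenerate.

\subsection{Decomposable conformal Killing forms}

Part (1) of Theorem A is a case of the following classification, in which no signature, normality or genericity is assumed.

\begin{thmb}
Let $(M,[g])$ be a conformal manifold of dimension $n\geq5$ and arbitrary signature. Let $\phi\not\equiv0$ be a conformal Killing $k$-form, $2\le k\le n-2$, which is decomposable at every point. Then exactly one of the following holds.
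\begin{enumerate}
\item[\rm(I)] The distribution $\ker\phi$ is integrable on $\{\phi\neq0\}$. Every point of a dense open set has a neighbourhood on which $\phi$ is parallel for some metric in $[g]$.
\item[\rm(II)] Either the signature is $(2,3)$, or it is $(3,3)$ and $k=3$. The form $\phi$ is normal and has no zeros, and $\ker\phi$ is nowhere integrable. The distribution $\D=\ker\phi\cap(\ker\phi)^\perp$ is generic, of rank $2$ or $3$ respectively, and $[g]=[g]_\D$.
\end{enumerate}
\end{thmb}

Thus in dimension at least five the structures of Nurowski and Bryant are the only ones with a decomposable conformal Killing form of degree $2\le k\le n-2$ whose kernel is not integrable. Dimension four is not treated here.

The closest earlier results start from a twistor spinor or a holonomy reduction, and so have normality built in. Hammerl and Sagerschnig \cite{HS11} characterized both families by a generic twistor spinor; we rely on their theorem. Taghavi-Chabert \cite{TC1,TC2} studied when the kernel of a pure twistor spinor is integrable. Lischewski \cite{Lis} showed that non-generic twistor spinors without zeros in these signatures are locally conformally parallel off a singular set. Leistner and Lischewski \cite{LL} found the same two exceptions to the integrability of their conformal holonomy distribution. Normal conformal Killing forms with a decomposable \emph{tractor} were studied by Leitner \cite{Lei}. For definite metrics only (I) occurs, and the statement is then elementary and close to the work of Belgun and Moroianu on conformal products \cite{BM}. Finally, the proof of Theorem A(2) uses that holonomy is spanned by the curvature at generic points, as does the Berger criterion of Hammerl \cite{Ham}. We use no classification of holonomy algebras.

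Section~\ref{sec-prelim} collects the known facts that we need. Theorem B is proved in Section~\ref{sec-dec} and Theorem A in Section~\ref{sec-hol}.

\section{Preliminaries on conformal Killing forms and tractors}\label{sec-prelim}

\subsection{Conformal Killing forms}\label{sec-ckf}

We choose $g\in[g]$, use it to trivialize densities and to identify vectors with $1$-forms, and write $T=TM$. A $k$-form $\phi$ is \emph{conformal Killing} if
\begin{equation}\label{cky}
D_\xi\phi=i_\xi\alpha-\xi\wedge\mu\qquad\text{for all }\xi\in T.
\end{equation}
With dual frames $v_j$, $v^j$ one then has
\begin{equation}\label{almu}
(k+1)\alpha=\sum v^j\wedge D_{v_j}\phi=d\phi,\qquad (n-k+1)\mu=-\sum i_{v^j}D_{v_j}\phi .
\end{equation}
For $\hat g=e^{2f}g$ the form is represented by $\hat\phi=e^{(k+1)f}\phi$, and
\begin{equation}\label{rescale}
e^{-(k+1)f}\hat D_\xi\hat\phi=D_\xi\phi+i_\xi(df\wedge\phi)+\xi\wedge i_{df}\phi .
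\end{equation}
Equation \eqref{cky} is of finite type, so a non-trivial solution is non-zero on a dense open set \cite{Sem,GS}.

Let $(\TT,h,\nabla)$ be the standard tractor bundle. The metric $g$ splits it as $\rr\tau_+\oplus T\oplus\rr\tau_-$, with $\tau_\pm$ null and $h(\tau_+,\tau_-)=1$. The line of $\tau_+$ does not depend on $g$. The tractor curvature $\Omega(\xi,\eta)$ annihilates $\tau_+$ and induces the Weyl curvature $C(\xi,\eta)$ on $\tau_+^\perp/\rr\tau_+\cong T$.

The conformally invariant first BGG splitting operator sends $\phi$ to
\begin{equation}\label{split}
\Phi=\tau_-\wedge\phi+\alpha+\tau_-\wedge\tau_+\wedge\mu+\tau_+\wedge\rho\in\Gamma(\La^{k+1}\TT).
\end{equation}
This defines $\rho$; an explicit formula is in \cite[Section~3.2]{HS09}. A parallel section of an irreducible tractor bundle is the image of its projecting part under the splitting operator \cite[Section~2.5]{HS09}. In particular the projecting part $\phi$ of any parallel tractor form is a normal conformal Killing form. The Hodge star preserves conformal Killing forms and their normality, and exchanges $\alpha$ and $\mu$ up to sign \cite{Lei}.

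\subsection{The tractor 3-form}

Let $M$ be oriented of signature $(2,3)$. A tractor $3$-form $\Phi$ defines a symmetric bilinear form $H$ by
\[
H(s,t)\,\vol=i_s\Phi\wedge i_t\Phi\wedge\Phi .
\]
Inserting \eqref{split} gives, as in \cite[Section~5.3]{HS09},
\begin{equation}\label{Hslots}
H(\tau_+,\tau_+)\vol=3\,\tau_-\wedge\tau_+\wedge\phi\wedge\phi\wedge\mu,\qquad
H(\tau_+,\tau_-)\vol=3\,\tau_-\wedge\tau_+\wedge\phi\wedge\mu\wedge\rho .
\end{equation}
These identities are algebraic and do not need $\Phi$ to be parallel. A change of metric with $df=\Upsilon$ replaces $\tau_-$ by a multiple of $\tau_--\Upsilon-\frac12g(\Upsilon,\Upsilon)\tau_+$. If $H(\tau_+,\tau_+)\ne0$, the new value of $H(\tau_+,\tau_-)$ is therefore a non-constant polynomial in $\Upsilon$, up to a positive factor. Hence
\begin{equation}\label{scale}
\phi\wedge\phi\wedge\mu\neq0\text{ at }x\quad\Longrightarrow\quad\phi\wedge\mu\wedge\rho\neq0\text{ at $x$ for some metric in }[g].
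\end{equation}

\begin{theorem}[{\cite[Section~5]{HS09}}]\label{thm-HS09}
For an oriented conformal structure of signature $(2,3)$ the following are equivalent: $[g]=[g]_\D$ for a generic $\D$; the conformal holonomy $\Hol([g])$ is contained in the split group $G_2$; there is a parallel tractor $3$-form for which $H$ is a non-zero multiple of $h$; there is a normal conformal Killing $2$-form with $\phi\wedge\phi=0$ and $\phi\wedge\mu\wedge\rho\neq0$.
\end{theorem}

\subsection{Spinors in split signature}\label{sec-spin}

In this subsection the signature is $(2,3)$ and $k=2$, or it is $(3,3)$ and $k=3$. We work locally and fix a spin structure. In the first case let $S=S'$ be the real spinor bundle. In the second case let $S$ and $S'$ be the two real half-spinor bundles. They have rank $4$, are dual under a pairing $\langle\,,\rangle$, and are exchanged by Clifford multiplication. The spin group is $\mathrm{Sp}(4,\rr)$ or $\mathrm{SL}(4,\rr)$, and it is transitive on non-zero spinors.

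For $0\neq\chi\in S$, the space $\ker\chi=\{\xi:\xi\cdot\chi=0\}$ is a totally null $k$-plane, and $T\cdot\chi$ is the annihilator of $\chi$ in $S'$. We identify $S^2S$ with $\La^2T$ or $\La^3_+T$, and $S^2S'$ with $\La^2T$ or $\La^3_-T$. The forms $\pm\chi\otimes\chi$ are then exactly the decomposable elements of $S^2S$ that span a totally null plane, and this plane is $\ker\chi$. The same holds for $S'$. The inner product of $\chi\otimes\chi$ and $\eta\otimes\eta$, $\eta\in S'$, is a fixed non-zero multiple of $\langle\chi,\eta\rangle^2$.

A \emph{twistor spinor} is a section $\chi$ of $S$ such that $D_\xi\chi=\xi\cdot\psi$ for a section $\psi$ of $S'$. Twistor spinors correspond to parallel sections $s=(\psi,\chi)$ of the spin tractor bundle $\Sp\cong S'\oplus S$. This bundle has a parallel metric, and $\langle s,s\rangle$ is a fixed non-zero multiple of $\langle\chi,\psi\rangle$.

\begin{theorem}[{\cite[Sections~2 and~3]{HS11}}]\label{thm-HS11}
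If $\chi$ is a twistor spinor with $\langle\chi,\psi\rangle\neq0$, then $\D=\ker\chi$ is generic and $[g]=[g]_\D$. Locally every $[g]_\D$ arises in this way. The stabilizer in $\mathrm{Spin}(3,4)$ of a real non-null spinor is $G_2$.
\end{theorem}

The standard isomorphisms $S^2_0\rr^8\cong\La^3\rr^7$ and $S^2_0\rr^8\cong\La^4_+\rr^8$ give a parallel bundle map $\pi:S^2\Sp\to\La^{k+1}\TT$ whose kernel is the trace part. We normalize it so that $\pi(s\otimes s)$ has projecting part $\chi\otimes\chi$. Since $S^2_0\rr^8$ has only one invariant metric up to scale,
\begin{equation}\label{pi}
\pi(s\otimes s)\neq0\ \text{ for }s\neq0,\qquad h\big(\pi(s\otimes s),\pi(s\otimes s)\big)=\kappa\langle s,s\rangle^2,\quad\kappa\neq0 .
\end{equation}

\section{Decomposable conformal Killing forms}\label{sec-dec}

Throughout this section $\phi$ is as in Theorem B. Where $\phi\neq0$ we write $\phi=e_1\wedge\dots\wedge e_k$ and put
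\[
E=\mathrm{span}(e_1,\dots,e_k),\qquad N=E\cap E^\perp,\qquad r=\dim N .
\]
Thus $\ker\phi=E^\perp$.

\subsection{Twisting points}

\begin{definition}
A point is \emph{twisting} if $\phi\neq0$ and $\alpha\notin T\wedge\phi$ there.
\end{definition}

The twisting points form an open set, which does not depend on $g\in[g]$. By the Frobenius theorem, $\ker\phi$ is integrable on an open subset of $\{\phi\ne0\}$ exactly when that subset has no twisting point.

\begin{lemma}\label{lem-twist}
A point with $\phi\neq0$ is twisting if and only if $\mu\notin\La^{k-1}E$. At a twisting point, $r\geq n-3$.
\end{lemma}

\begin{proof}
Let $y,z\in E^\perp$. Each term of $D_\xi\phi$ has at most one factor outside $E$, so $i_yi_zD_\xi\phi=0$. By \eqref{almu}, $\mu$ is annihilated by any two insertions from $E^\perp$, and $\alpha$ by any three. Therefore
\[
a(y,z):=i_yi_z\alpha\in\La^{k-1}E,\qquad b(y):=i_y\mu\in\La^{k-2}E .
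\]
Here $a=0$ means $\alpha\in T\wedge\phi$, and $b=0$ means $\mu\in\La^{k-1}E$. Applying $i_yi_z$ to \eqref{cky} gives
\begin{equation}\label{key}
i_\xi\, a(y,z)=g(z,\xi)\,b(y)-g(y,\xi)\,b(z)\qquad\text{for all }\xi\in T .
\end{equation}
If $b=0$, then $a=0$ because $k-1\geq1$. Suppose $a=0$ and $y\neq0$. As $\dim E^\perp\ge2$, we can choose $z$ independent of $y$, and then $\xi$ with $g(z,\xi)=1$ and $g(y,\xi)=0$. So $b(y)=0$. This proves the first claim.

Now let $a(y,z)\neq0$ and let $F$ be the plane spanned by $y$ and $z$. By \eqref{key}, $a(y,z)$ is annihilated by insertions from $F^\perp$. It thus lies in $\La^{k-1}F\cap\La^{k-1}E=\La^{k-1}(F\cap N)$, and $\dim(F\cap N)\geq k-1\ge1$. If $a\neq0$, this applies to a dense open set of planes $F\subset E^\perp$. A generic plane in $E^\perp$ meets $N$ in dimension $\max\{0,2-(n-k-r)\}$. Hence $2-(n-k-r)\geq k-1$, that is, $r\geq n-3$.
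\end{proof}

The Hodge star maps $\La^{k-1}E=\{i_v\phi:v\in T\}$ onto $T\wedge *\phi$. So the lemma also shows that $\phi$ and $*\phi$ have the same twisting points.

\subsection{Forms without twisting points}

\begin{proposition}\label{prop-par}
Suppose there are no twisting points. Near any point at which $\phi\neq0$ and $r$ is locally constant, $\phi$ is parallel for a metric in $[g]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-twist} there are local vector fields $u$, $v$ with $\alpha=u\wedge\phi$ and $\mu=-i_v\phi$. We are free to change $u$ by a section of $E$ and $v$ by a section of $E^\perp$. Equation \eqref{cky} reads
\[
D_\xi\phi=g(u,\xi)\phi-u\wedge i_\xi\phi+\xi\wedge i_v\phi .
\]
For a section $e$ of $E$ this implies $D_\xi e\equiv g(v,e)\xi-g(\xi,e)u$ modulo $E$. If $e$ is a section of $N$, it is null and orthogonal to $E$, so
\[
0=g(D_\xi e,e)=g(\xi,e)\,g(v-u,e)\qquad\text{for all }\xi .
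\]
Hence $v-u$ lies in $N^\perp=E+E^\perp$, and we may assume that $v=u$.

The connection $D'_\xi=D_\xi+u\wedge i_\xi-\xi\wedge i_u$ preserves $g$ and satisfies $D'_\xi\phi=g(u,\xi)\phi$. It therefore preserves $E$ and $N$. Write $\phi=\nu\wedge\varepsilon$, where $\nu$ spans $\La^rN$ and $\varepsilon$ is the wedge product of an orthonormal frame of a complement of $N$ in $E$. The unit volume element of $E/N$ is $D'$-parallel, so $\nu\wedge D'_\xi\varepsilon=0$. It follows that $D'_\xi\nu=g(u,\xi)\nu$, or
\[
D_\xi\nu=g(u,\xi)\nu-u\wedge i_\xi\nu+\xi\wedge i_u\nu .
\]
Alternation gives $d\nu=(r+1)\,u\wedge\nu$. So $N^\perp=\ker\nu$ is integrable, and $du\wedge\nu=0$. The last equation says that $u$ is closed along the leaves of $N^\perp$. (For $r=0$, $\nu$ is a non-vanishing function and $du=0$.) By the Poincar\'e lemma with parameters there is a local function $f$ such that $u':=u+df$ vanishes on $N^\perp$, which means $u'\in N$. Now \eqref{rescale} yields
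\[
e^{-(k+1)f}\hat D_\xi\hat\phi=i_\xi(u'\wedge\phi)+\xi\wedge i_{u'}\phi=0,
\]
since $u'$ lies in both $E$ and $E^\perp$.
\end{proof}

\subsection{Forms with a twisting point}

We use the notation of Section~\ref{sec-spin}. It is well known that the square of a twistor spinor is a conformal Killing form \cite{Sem}. We need the converse.

\begin{lemma}\label{lem-root}
Let $\chi$ be a nowhere vanishing section of $S$. If $\chi\otimes\chi$ is a conformal Killing form, then $\chi$ is a twistor spinor.
\end{lemma}

\begin{proof}
Fix a point, and take $0\neq\eta\in S'$ and $\xi\in\ker\eta$. The form $\zeta=\eta\otimes\eta$ satisfies $\xi\wedge\zeta=0$ and $i_\xi\zeta=0$. By \eqref{cky} it is orthogonal to $D_\xi(\chi\otimes\chi)$, so
\[
\langle D_\xi\chi,\eta\rangle\,\langle\chi,\eta\rangle=0 .
\]
The second factor is non-zero for a dense set of $\eta$, and $\ker\eta$ depends continuously on $\eta$. So the first factor always vanishes. The tensors $\xi\otimes\eta$ with $\xi\cdot\eta=0$ span the kernel of Clifford multiplication $T\otimes S'\to S$, because this kernel is irreducible. The annihilator of the kernel in $T^*\otimes S$ consists of the maps $\xi\mapsto\xi\cdot\psi$. Hence $D\chi$ is such a map.
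\end{proof}

\begin{proof}[Proof of Theorem B]
If there is no twisting point, then (I) holds by Proposition~\ref{prop-par}, since $\phi\ne0$ and $r$ is locally constant on a dense open set.

Suppose that a twisting point exists. The assertions in (II) may be checked on a covering, and they are unaffected by passing to $*\phi$. So we assume that $M$ is oriented and $k\le n/2$. At a twisting point $n-3\le r\le k\le n/2$. Since $n\ge5$, this leaves $(n,k,r)=(5,2,2)$ and $(6,3,3)$. In both cases $E$ is totally null, so the signature is $(2,3)$ or $(3,3)$.

Let $M_0$ be a connected component of the set of twisting points. If $n=6$, we choose the orientation so that $\phi$ lies in $\La^3_+T$ on $M_0$. Locally on $M_0$ we have $\phi=\pm\chi\otimes\chi$, and $\chi$ is a twistor spinor by Lemma~\ref{lem-root}. The $1$-jet of $\phi$ is thus
\begin{equation}\label{jet}
\phi=\pm\chi\otimes\chi,\qquad D_\xi\phi=\pm\big((\xi\cdot\psi)\otimes\chi+\chi\otimes(\xi\cdot\psi)\big).
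\end{equation}

We claim that a $1$-jet of the form \eqref{jet}, with $\chi\neq0$, is twisting if and only if $\langle\chi,\psi\rangle\neq0$. If $\langle\chi,\psi\rangle=0$, then $\psi=z\cdot\chi$ for some vector $z$. In this case $D_\xi\phi$ is a fixed linear combination of $g(\xi,z)\phi$ and $\xi\wedge i_z\phi-z\wedge i_\xi\phi$, and its alternation is a multiple of $z\wedge\phi$. So the jet is not twisting. For fixed $\chi$, the class of $\alpha$ modulo $T\wedge\phi$ is linear in $\psi$. It therefore equals $\langle\chi,\psi\rangle$ times a class that depends only on $\chi$. This class is non-zero for one $\chi$ because $M_0\neq\emptyset$, and hence for every $\chi\neq0$ by transitivity of the spin group. The claim follows.

Consequently the parallel spin tractor $s=(\psi,\chi)$ is non-null. The tractor form $\pm\pi(s\otimes s)$ is parallel with projecting part $\phi$, so it equals the form $\Phi$ of \eqref{split}. Thus $\phi$ is normal on $M_0$. By \eqref{pi}, $h(\Phi,\Phi)$ is a non-zero constant on $M_0$.

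It remains to see that $M_0$ is closed. Let $x_j\in M_0$ converge to $x\in M$, and fix a spin structure near $x$. We have $\Phi(x_j)=\pm\pi(s_j\otimes s_j)$. The section $\Phi$ is smooth on all of $M$, so the $s_j$ are bounded by the first part of \eqref{pi}. Passing to a subsequence, the sign is constant and $s_j\to s=(\psi,\chi)$. Since $h(\Phi,\Phi)\neq0$ at $x$, we get $\langle\chi,\psi\rangle\neq0$. By continuity the $1$-jet of $\phi$ at $x$ is \eqref{jet}. The claim shows that $x$ is twisting, so $x\in M_0$.

Hence $M_0=M$. As $N=E=\ker\chi$, Theorem~\ref{thm-HS11} gives the remaining assertions of (II).
\end{proof}

\section{Holonomy reduction and characterization}\label{sec-hol}

We now allow $\phi\wedge\phi\neq0$ and assume normality instead. The main step is the following.

\begin{theorem}\label{thm-hol}
Let $(M,[g])$ be simply connected of signature $(2,3)$, and let $\Phi$ be a parallel tractor $3$-form with $H\neq0$. Then $\Hol([g])\subset G_2$. If $H$ is not a multiple of $h$, there is in addition a non-zero parallel standard tractor, that is, an almost Einstein scale.
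\end{theorem}

The idea is to let $\Phi$ act on spinors. We show that the holonomy algebra maps all spinors into a single eigenspace of $\Phi$, and that the orthogonal complement of this eigenspace is not totally null.

\subsection{Some algebra in dimension seven}

Let $V\cong\cc^7$ be the complexification of a fibre of $\TT$. We identify $\La^2V$ with $\so(V)$, so that $u\wedge v$ acts on forms as $v\wedge i_u-u\wedge i_v$. We call $u\wedge v\neq0$ a \emph{null bivector} if $u$ and $v$ span a totally null plane.

Let $\Delta\cong\cc^8$ be the spin module, with its invariant symmetric form. Clifford multiplication $c$ is an isomorphism from $\La^0V\oplus\La^1V\oplus\La^2V\oplus\La^3V$ onto $\mathrm{End}(\Delta)$. A form of degree at least $4$ acts as a non-zero multiple of its Hodge dual. The operator $c(w)$ is skew for $w\in\La^2V$, and it has rank $2$ if $w$ is a null bivector. The spin representation of $\so(V)$ is a constant multiple of $c$.

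Fix $\Phi\in\La^3V$, define the endomorphism $B$ by $H(s,t)=h(Bs,t)$, and put $A=c(\Phi)$. Then $A$ is symmetric and trace-free. An element $w\in\so(V)$ annihilates $\Phi$ if and only if $c(w)$ commutes with $A$, and in that case $w$ commutes with $B$.

\begin{lemma}\label{lem-J}
Let $X\in V$ be null with $H(X,X)\neq0$, and let $J=i_X\Phi\in\so(V)$. Then $\ker J=\cc X$. Moreover $(A-\lambda)^2\neq0$ for every $\lambda\in\cc$.
\end{lemma}

\begin{proof}
Inserting $X$ into $J\wedge J\wedge\Phi=H(X,X)\vol$ gives $J\wedge J\wedge J\neq0$. So $J$ has rank $6$, and its kernel is $\cc X$.

If $(A-\lambda)^2=0$, then $\lambda=0$ because $A$ is trace-free. Now $c(J)$ is a non-zero multiple of $c(X)A+Ac(X)$, which commutes with $A$ when $A^2=0$. So $J$ commutes with $B$, and $JBX=BJX=0$. Thus $BX\in\cc X$, and $H(X,X)=h(BX,X)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-lambda}
If a null bivector $w$ annihilates $\Phi$, then $Ac(w)=\lambda c(w)$ for some $\lambda\in\cc$. If $H\neq0$, then $\lambda$ is the same for all such $w$.
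\end{lemma}

\begin{proof}
The operator $Ac(w)=c(w)A$ is skew, and its image lies in the plane $\im c(w)$. The skew operators with image in a given plane form a line. This proves the first claim.

Suppose that $w$ and $w'$ give values $\lambda\neq\lambda'$. Then $\im c(w)\cap\im c(w')=0$. Also $\lambda c(w)c(w')=c(w)Ac(w')=\lambda'c(w)c(w')$, so $c(w)c(w')=0$. The degree four part of this Clifford product is $w\wedge w'$, so $w\wedge w'=0$. The two planes are distinct and therefore meet in a line. We write $w=e\wedge u$ and $w'=e\wedge u'$ with $e,u,u'$ independent.

If $h(u,u')=0$, the non-zero operator $c(e)c(u)c(u')$ has its image in both $\im c(w)$ and $\im c(w')$, which is impossible. Hence $z=u+u'$ is non-null. It is orthogonal to $e$.

The Clifford product of $\Phi$ and $w$ has parts of degrees $1$, $3$ and $5$, and it acts as the $2$-form $\lambda w$. So its degree one part $\pm i_ui_e\Phi$ vanishes. The same holds for $w'$, and therefore $i_zi_e\Phi=0$. Since $w+w'=e\wedge z$ annihilates $\Phi$, we also have
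\[
z\wedge i_e\Phi=e\wedge i_z\Phi .
\]
Inserting $z$ gives $h(z,z)\,i_e\Phi=0$. Thus $i_e\Phi=0$, and $i_e$ annihilates $i_s\Phi\wedge i_t\Phi\wedge\Phi$ for all $s,t$. This forces $H=0$.
\end{proof}

\subsection{The curvature at a generic point}

\begin{lemma}\label{lem-curv}
Let $\Phi$ be a parallel tractor $3$-form, and let $x$ be a point with $H(\tau_+,\tau_+)\neq0$. Let $\w\subset\so(V)$ be the complex span of the values $\Omega_x(\xi,\eta)$, where $V=\TT_x\otimes\cc$. If $\w\neq0$, then $\w$ contains a null bivector $w_0$, and the number $\lambda$ with $Ac(w_0)=\lambda c(w_0)$ satisfies
\[
(A-\lambda)\,c(w)=0\qquad\text{for all }w\in\w .
\]
\end{lemma}

\begin{proof}
Put $X=\tau_+(x)$ and $J=i_X\Phi$. The elements of $\w$ annihilate $X$ and $\Phi$. So they commute with $J$ and annihilate $BX$.

Write $V=V_0\oplus U$, where $V_0=\ker J^7$ and $U=\im J^7$. This sum is orthogonal and $\w$-invariant. The skew map $J$ is invertible on $U$, so $\dim U$ is even. By Lemma~\ref{lem-J}, $V_0$ is a single Jordan block of $J$ and $JV_0=V_0\cap X^\perp$. Since $V_0$ is non-degenerate and contains the null vector $X$, its dimension is not $1$. Thus $\dim U\le4$.

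As $h(BX,X)\neq0$, the $V_0$-component of $BX$ is not in $JV_0$, so it is a cyclic vector for $J$ on $V_0$. This vector is annihilated by $\w$. Hence $\w$ annihilates $V_0$, that is, $\w\subset\La^2U$.

The space $U\subset X^\perp$ embeds isometrically into $X^\perp/\cc X=T_xM\otimes\cc$. Under this embedding $\w$ is the image of the Weyl operator $C$. By pair symmetry, $C$ is a non-zero algebraic Weyl tensor on $U$. So $\dim U=4$ and $C=C^++C^-$, where $C^\pm$ is a trace-free symmetric endomorphism of $\La^\pm U\cong\mathfrak{sl}(2,\cc)$. We have $\w=\im C^+\oplus\im C^-$. Note that a trace-free symmetric endomorphism whose image lies in a non-null line is zero.

Write $J|_U=J^++J^-$ accordingly. The two summands commute and their sum is invertible, so they are not both nilpotent. Say $J^-$ is not. Its centralizer in $\La^-U$ is then a non-null line, which contains $\im C^-$. Therefore $C^-=0$ and $\w\subset\La^+U$.

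The non-zero null elements of $\La^+U$ are null bivectors. If $\dim\w=1$, then $\w=\im C^+$ is a null line, and Lemma~\ref{lem-lambda} finishes the proof. If $\dim\w\ge2$, then $\w$ contains a null element $w_0\neq0$, and the Lie algebra generated by $\w$ contains a Borel subalgebra of $\La^+U$. In a finite-dimensional representation, a vector annihilated by a Borel subalgebra is invariant. So all of $\La^+U$ annihilates $\Phi$. It follows that $\{w\in\La^+U:(A-\lambda)c(w)=0\}$ is an ideal. It contains $w_0$, and hence equals $\La^+U$.
\end{proof}

\subsection{The holonomy reduction}

\begin{proof}[Proof of Theorem~\ref{thm-hol}]
If $H$ is a multiple of $h$, Theorem~\ref{thm-HS09} applies. Otherwise the trace-free part of $H$ is a non-zero parallel section of $S^2_0\TT$, with projecting part $H(\tau_+,\tau_+)$. If this projecting part vanished on an open set, the section would vanish there and hence everywhere. So $M'=\{H(\tau_+,\tau_+)\neq0\}$ is open and dense.

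Fix $x_0\in M'$, and let $\hol\subset\so(V)$ be the complexified holonomy algebra at $x_0$. If $\hol=0$ there is nothing to prove. By the Ambrose--Singer theorem and continuity, $\hol$ is spanned by the parallel translates to $x_0$ of the spaces $\w$ at points of $M'$. Parallel transport preserves $\Phi$. By Lemma~\ref{lem-curv}, each translate satisfies $(A-\lambda)c(\w)=0$ for some $\lambda$, and by Lemma~\ref{lem-lambda} one value of $\lambda$ serves for all of them. Since $A$ commutes with $c(\hol)$, we obtain
\[
c(w)\,(A-\lambda)=0\qquad\text{for all }w\in\hol .
\]
So $\hol$ annihilates $\im(A-\lambda)$. The operator $A-\lambda$ is symmetric, and its square is non-zero by Lemma~\ref{lem-J}. Its image is therefore not totally null.

The space of spinors annihilated by $\hol$ is the complexification of the corresponding space of real spinors. The latter thus contains a non-null spinor $s$. As $\Hol([g])$ is connected, Theorem~\ref{thm-HS11} gives $\Hol([g])\subset G_2$.

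Finally, $A-\lambda$ has rank at least $2$. Otherwise it would be a multiple of the square of a non-null spinor. Then $\Phi$ would be invariant under a copy of $\mathfrak g_2$, and $H$ would be a multiple of $h$. So the holonomy fixes a real spinor independent of $s$. The real spin module is $\rr s\oplus c(\TT_{x_0})s$, and hence the holonomy fixes a non-zero vector of $\TT_{x_0}$.
\end{proof}

\subsection{Two examples}

The first example shows that normality and decomposability cannot be omitted together.

\begin{example}\label{ex-sasaki}
Let $(\Sigma,g_\Sigma)$ be a disc in the sphere of Gauss curvature $6$, and let $\vartheta$ be a $1$-form on it with $d\vartheta=2\vol_\Sigma$. For $\epsilon=\pm1$ consider on $\Sigma\times\rr^3$ the metric
\[
g_\epsilon=g_\Sigma+\epsilon(du^2+dv^2)+\eta^2,\qquad \eta=dt+\vartheta+\epsilon(u\,dv-v\,du).
\]
The metric $g_1$ is Sasakian. So $\phi=d\eta$ satisfies $D_\xi\phi=-2\xi\wedge\eta$ (see \cite{Sem}). It is thus a conformal Killing form with $\mu=2\eta$ and $\phi\wedge\phi\wedge\mu\neq0$.

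We compute the Weyl operator of $g_1$. Take an orthonormal frame with $e_1,e_2$ horizontal over $\Sigma$, with $e_3,e_4$ horizontal over the $(u,v)$-plane, and with $e_5=\partial_t$. Write $e_{ij}=e_i\wedge e_j$. Let $\omega=e_{12}+e_{34}$, and let $I$ be the corresponding horizontal complex structure. We normalize the curvature operator to be the identity on the unit sphere. By the O'Neill formulas it is the identity on the $e_{i5}$, and on horizontal bivectors it is
\[
6\,e_{12}\otimes e_{12}-2\,\omega\otimes\omega-\La^2I .
\]
The Ricci tensor is $\mathrm{diag}(4,4,-2,-2,4)$, and the Schouten tensor is $\mathrm{diag}(1,1,-1,-1,1)$. Hence the Weyl operator is
\[
\begin{pmatrix}1&-2\\-2&-1\end{pmatrix}\ \text{ on }\mathrm{span}(e_{12},e_{34}),\qquad -\La^2I\ \text{ on }\mathrm{span}(e_{13},e_{14},e_{23},e_{24}),
\]
and it is $-1$ on $e_{15},e_{25}$ and $+1$ on $e_{35},e_{45}$. Its eigenvalues are $\pm1$ and $\pm\sqrt5$, so it is invertible.

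The metric $g_{-1}$ arises from $g_1$ by the substitution $(u,v)\mapsto(iu,iv)$. The equation for $\phi$ and the eigenvalues of the Weyl operator therefore carry over. The class $[-g_{-1}]$ has signature $(2,3)$, and by \eqref{scale} we have $\phi\wedge\mu\wedge\rho\neq0$ at any given point for a suitable metric.

On the other hand, every $[g]_\D$ locally has a nowhere vanishing twistor spinor $\chi$. The integrability condition $C(\xi,\xi')\cdot\chi=0$ shows that all values of $C$ are orthogonal to the $2$-form $\chi\otimes\chi$. So the Weyl operator of $[g]_\D$ is never invertible. Thus $[-g_{-1}]$ is not induced by a generic distribution on any open set.
\end{example}

The second example concerns the fundamental group.

\begin{example}\label{ex-quot}
Write $\rr^{3,4}=\rr e\oplus\cc^{1,2}$, with $e$ a unit vector. Let $\omega$ be the K\"ahler form of $\cc^{1,2}$ and put $\Phi=e\wedge\omega$. Then $H$ is a non-zero multiple of $e\otimes e$. The involution $\gamma=\mathrm{id}\oplus(-\mathrm{id})$ preserves $\Phi$ and lies in the connected group $\mathrm U(1,2)$. It acts freely on the space $S^2\times S^3$ of null rays, because $e$ is not null.

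The quotient is oriented and conformally flat, with holonomy $\{1,\gamma\}$, and $\Phi$ descends to it as a parallel tractor. By \eqref{Hslots} and \eqref{scale}, the resulting normal conformal Killing form has $\phi\wedge\mu\wedge\rho\ne0$ at some point for some metric. But the eigenvalues of an element of $G_2$ are $1,t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}$ with $t_1t_2t_3=1$, whereas $\gamma$ has the eigenvalue $-1$ six times. By Theorem~\ref{thm-HS09}, the conformal structure of the quotient is not induced by a generic distribution.
\end{example}

\subsection{The characterization}

\begin{proof}[Proof of Theorem A]
In (1) and (2) the conditions are necessary by Theorem~\ref{thm-HS09}.

Let $\phi$ be as in (1). At a point where $\phi\wedge\mu\neq0$ we have $\phi\ne0$ and $\mu\notin E$. This point is twisting by Lemma~\ref{lem-twist}, so we are in case (II) of Theorem B. Hence $\phi$ is normal, and $[g]=[g]_\D$ for $\D=E=(\ker\phi)^\perp$. The proof of Theorem B shows that locally $\Phi=\pm\pi(s\otimes s)$ with $s$ non-null. So at each point $\Phi$ is a non-zero $3$-form invariant under a copy of $G_2$ in $\mathrm{SO}(h)$, and $H$ is a non-zero multiple of $h$. By \eqref{Hslots}, $\phi\wedge\mu\wedge\rho$ vanishes nowhere.

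Let $\phi$ be as in (2). Then $\Phi$ is parallel, and $H\neq0$ by \eqref{Hslots}. Theorem~\ref{thm-hol} gives $\Hol([g])\subset G_2$, and Theorem~\ref{thm-HS09} provides the distribution.

Part (3) is shown by Examples~\ref{ex-quot} and~\ref{ex-sasaki}.
\end{proof}

\end{document}
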